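\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\head}[1]{\vspace{3mm}\noindent\textbf{#1}}
\newcommand{\pf}{\vspace{2mm}\noindent\textit{Proof}. }
\title{\textbf{On the classification of intrinsic characteristic classes of $Q$-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lyakhovich, Mosman and Sharapov that lists the intrinsic characteristic classes of $Q$-manifolds. The cohomology is computed by one triangular change of generators in a free associative algebra, followed by the K\"unneth formula. A supplement shows that the classes are independent on actual $Q$-manifolds, and that a condition on the connection, missing from the original statement, is necessary.
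\end{abstract}

\noindent\textbf{1.} Consider a supermanifold $M$ with an odd vector field $Q$ such that $Q^2=0$. The operator $\delta=L_Q$ is a differential on the tensor algebra $\mathcal{T}(M)$, with cohomology $H_Q(M)$. We write all tensors on even arguments; other arguments are handled by the sign rule.

Fix a symmetric connection $\nabla$ with curvature $R$ and put $\Lambda(X)=\nabla_XQ$. On vector fields $\nabla_Q=\delta+\Lambda$, and squaring gives
\begin{equation}\label{MC}
\delta\Lambda+\Lambda^2=\tfrac12R_{QQ}\,.
\end{equation}
The tensor $\Omega=L_Q\nabla$, explicitly $\Omega_X=\nabla_X\Lambda-R_{XQ}$, is the Atiyah cocycle \cite{MSX}. It is closed because $L_Q^2=0$. Hence the tensors
\begin{equation}
\begin{array}{ll}
B_n(X_1,\dots,X_n)=\Omega_{X_1}\cdots\Omega_{X_n}\,,& n\geq0\,,\\[1mm]
C_n(X_1,\dots,X_n)=\Str(\Omega_{X_1}\cdots\Omega_{X_n})\,,\quad& n\geq1\,,
\end{array}
\end{equation}
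are closed, as is $Q$ itself.

The $A$ series of \cite{LS} comes from the Chern--Simons transgression. Let $D_t=\delta+t\Lambda$ and $F_t=D_t^2=\frac t2R_{QQ}+(t^2-t)\Lambda^2$. From $[D_t,F_t]=0$ and $\dot F_t=[D_t,\Lambda]$ we get $\frac{d}{dt}\Str F_t^{n+1}=(n+1)\,\delta\,\Str(\Lambda F_t^n)$. So, for $n\in\mathbb{N}=\{0,1,\dots\}$, a suitable multiple $A_n$ of $\int_0^1\Str(\Lambda F_t^n)\,dt$ satisfies
\begin{equation}\label{A}
A_n=\Str\Lambda^{2n+1}+(\text{terms with }R_{QQ})\,,\qquad \delta A_n=a_n\pi_n\,,
\end{equation}
where $\pi_n=\Str(R_{QQ}^{n+1})$ and $a_n$ is a nonzero number.

\head{2.} A \textit{natural tensor} is a tensor given by one and the same formula in every chart of every $(M,Q,\nabla)$. The formula is a real linear combination of contracted products of $Q$, the Christoffel symbols, their partial derivatives, and Kronecker symbols with free indices. In particular, it does not depend on $\dim M$; this is the stable setting of \cite{LMS1,LMS2,MS}. Restricting a natural tensor to flat connections gives its \textit{flat value}. The flat values form a complex $(\mathcal{F},\delta)$, in which an element is zero if it vanishes on all flat $Q$-manifolds.

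In \cite{LMS1} all the $A_n$ are counted as universal cocycles. By (\ref{A}), this means working modulo the functions $\pi_n$, an obstruction that the same authors described in \cite{LMS2}. We therefore keep track of these functions. For $I\subset\mathbb{N}$, call a natural tensor $\mathcal{C}$ an \textit{$I$-cocycle} if $\delta\mathcal{C}$ is a finite sum $\sum_{n\in I}\pi_n\mathcal{D}_n$ with natural $\mathcal{D}_n$. The flat values of $I$-cocycles are closed, and their classes form the algebra of \textit{intrinsic characteristic classes}
$$
H^{\mathrm{int}}_I\subset H(\mathcal{F})\,.
$$
The choice $I=\mathbb{N}$ admits the whole $A$ series. The choice $I=\varnothing$ admits only tensors that are closed for every symmetric connection. We shall find $H^{\mathrm{int}}_I$ for all $I$.

The classification was announced in \cite[Theorem 2]{LMS1} and proved in \cite{LMS2}. That proof passes through a classifying $Q$-space to a graph complex, whose cohomology is the stable cohomology of formal vector fields found by Fuks \cite{Fu}. Non-intrinsic classes are treated in \cite{MS}. In operadic terms, the computation for trees is the Koszul property of the Lie operad \cite{GK}. Graphs with a cycle were handled by Merkulov \cite{Me} with spectral sequences (see also \cite{MMS}) and by Dotsenko \cite{D} with cyclic homology.

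We use none of these results, but we borrow three ideas. The graphs are those of \cite{LMS2,MS}. Reading a graph with a cycle as a cyclic word in an associative algebra is as in \cite{K,D}. Pairing a vertex with the result of splitting off one of its edges is a familiar device in graph complexes, cf.\ \cite{LV,Me}. The simplification is to turn this pairing into a change of free generators, which settles trees and cycles together and produces $B_n$ and $C_n$ directly.

\head{3.} Let $\nabla$ be flat. In affine coordinates, the elements of $\mathcal{F}$ are combinations of contractions of the odd symmetric tensors $Q_k=\nabla^kQ$. Here $Q_0=Q$, $Q_1=\Lambda$ and $Q_2=\Omega$. The equation $Q^2=0$ reads $Q_1(Q_0)=0$, and differentiating it $k$ times gives
\begin{equation}\label{Jac}
\sum_{\alpha\sqcup\beta=\{1,\dots,k\}}Q_{|\beta|+1}\big(Q_{|\alpha|}(X_\alpha),X_\beta\big)=0\,.
\end{equation}
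The term with $\alpha=\varnothing$ is $Q_{k+1}(Q,X_1,\dots,X_k)=-(\nabla_QQ_k)(X_1,\dots,X_k)$. Since $\delta=\nabla_Q-\Lambda$ on vector fields, $\delta Q_k$ is obtained from $\nabla_QQ_k$ by subtracting $\Lambda Q_k$ and $\sum_iQ_k(\dots,\Lambda X_i,\dots)$. Therefore $\delta Q=0$, $\delta\Lambda=-\Lambda^2$, and for $k\geq2$
\begin{equation}\label{dQ}
(\delta Q_k)(X_1,\dots,X_k)=\sum_{|\alpha|\geq2,\ |\beta|\geq1}Q_{|\beta|+1}\big(Q_{|\alpha|}(X_\alpha),X_\beta\big)\,.
\end{equation}

Draw $Q_k$ as a vertex with $k$ incoming edges and one outgoing edge. A contraction is then a directed graph, with numbered legs for the free indices. The graph determines the tensor up to a sign, which is fixed by ordering the vertices. If some automorphism fixing the legs induces an odd permutation of the vertices, the tensor is zero, and we discard the graph. Call a graph \textit{reduced} if no vertex $Q_0$ is joined to another vertex.

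\head{Lemma 1.} \textit{The reduced graphs form a basis of $\mathcal{F}$.}

\pf Relation (\ref{Jac}) expresses $Q_{k+1}(Q,\dots)$ without $Q_0$. By induction on the number of vertices $Q_0$, the reduced graphs span $\mathcal{F}$.

For independence we adapt the usual test for elementary differentials. Given a reduced graph $G$, take an even affine coordinate $x^e$ for each edge $e$ (legs included), an odd coordinate $\xi_v$ for each vertex $v$, and one more odd coordinate $\theta$. Put
$$
q=\sum_v\xi_v\Big(\prod_{e\text{ enters }v}x^e\Big)\frac{\partial}{\partial x^{\mathrm{out}(v)}}\,,\qquad Q=\partial_\theta+q-\theta q^2\,.
$$
Then $Q^2=q^2-[\partial_\theta,\theta q^2]=0$. Evaluate a reduced graph $G'$ of the same tensor type at $x=\theta=0$, giving each leg the index of the corresponding leg of $G$. The $\xi$- and $\theta$-components of $Q$ are constant and $G'$ is reduced, so all summed indices run over the $x^e$ only. A vertex of $G'$ contributes $\xi_v$ if its incoming and outgoing indices are those of a vertex $v$ of $G$, and zero otherwise. Thus the coefficient of $\prod_v\xi_v$ counts the isomorphisms $G'\to G$ with signs. It equals $\pm|\mathrm{Aut}\,G|$ if $G'\cong G$, and zero otherwise. $\Box$

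\head{4.} By a \textit{tree} we mean a formal expression built from even letters $X_1,X_2,\dots$ by the odd graded symmetric operations $Q_k$, $k\geq1$. Trees are taken up to sign, and those that vanish by symmetry are omitted. Let $\mathcal{E}$ be the free unital associative algebra on the generators
\begin{equation}\label{gen}
Q_{k+1}(v_1,\dots,v_k,\,\cdot\,)\,,\qquad k\geq0\,,
\end{equation}
where the $v_i$ are trees and the same convention on symmetry applies. The product is read as substitution for the dot. The generator with $k=0$ is $\Lambda$, and those with $k=1$ are written $\Omega_v$.

The formulas for $\delta Q_k$, the rule $\delta X_i=0$ and the Leibniz rule define an odd derivation $\delta$ of $\mathcal{E}$. By Lemma 1, $\delta^2=0$ on expressions with distinct letters, and hence on all expressions, by identifying letters.

Every tree is uniquely of the form $\Lambda^hr$, where $r$ does not begin with $\Lambda$. Call $h$ its \textit{height}. Let $U$ be the span of the generators (\ref{gen}) with $k\geq2$ and of the $\Omega_v$ with $v$ of odd height. To each of these generators assign a partner:
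$$
u=Q_{k+1}(v_1,\dots,v_k,\,\cdot\,)\quad\longmapsto\quad\bar u=\Omega_{Q_k(v_1,\dots,v_k)}\,.
$$
The partners run exactly once over the $\Omega_v$ such that $v$ has even height and is not a letter. So the complete list of generators is $\Lambda$, $\Omega_{X_i}$, $u$, $\bar u$.

\head{Lemma 2.} \textit{The elements $\Lambda$, $\Omega_{X_i}$, $u$, $\delta u$ also generate $\mathcal{E}$ freely.}

\pf We claim that
\begin{equation}\label{tri}
\delta u=\bar u+(\text{an element of }U)+(\text{products of two generators})\,.
\end{equation}
Let $k\geq2$. The terms in which $\delta$ acts on some $v_i$ lie in $U$. The other terms are given by (\ref{dQ}) for $Q_{k+1}$. Such a term is a product of two generators if the dot belongs to $\alpha$. It is $\bar u$ if $\beta$ consists of the dot alone, and otherwise it lies in $U$.

Let $k=1$, so that $u=\Omega_{\Lambda^hr}$ with $h$ odd. From $\delta Q_2=0$ and $\delta\Lambda^h=-\Lambda^{h+1}$ we get $\delta u=\bar u+\Omega_{\Lambda^h\delta r}$. By (\ref{dQ}), all trees in $\delta r$ have height zero, so the last term lies in $U$. This proves (\ref{tri}).

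Let $\varphi$ be the algebra endomorphism that sends each $\bar u$ to $\delta u$ and fixes the other generators. It preserves the number of vertices, and this number bounds the length of a word. By (\ref{tri}), $\varphi-1$ takes a word to words that are longer, or of the same length with fewer barred generators. Hence $\varphi-1$ is locally nilpotent and $\varphi$ is invertible. $\Box$

\vspace{2mm}
Let $\mathcal{E}^\natural=\mathcal{E}/[\mathcal{E},\mathcal{E}]$ be the complex of cyclic words, the bracket being the supercommutator. For a finite set $J$, denote by $\mathcal{E}_J$ and $\mathcal{E}^\natural_J$ the subcomplexes in which each letter $X_i$, $i\in J$, occurs once and no other letter occurs.

\head{Corollary.} \textit{The words $\Omega_{X_{i_1}}\cdots\Omega_{X_{i_n}}$, one for each ordering of $J$, form a basis of $H(\mathcal{E}_J)$. For $J\neq\varnothing$ the same words, one for each cyclic ordering of $J$, form a basis of $H(\mathcal{E}^\natural_J)$.}

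\pf Let $K$ be the span of $1,\Lambda,\Lambda^2,\dots$, let $W$ be the span of the $\Omega_{X_i}$, and put $P=W\oplus U\oplus\delta U$. Both $K$ and $P$ are subcomplexes. We have $H(K)=\mathbb{R}$ because $\delta\Lambda^{2j-1}=-\Lambda^{2j}$, and $H(P)=W$ because $\delta$ is injective on $U$ by Lemma 2. The same lemma gives isomorphisms of complexes
$$
\mathcal{E}=\bigoplus_{n\geq0}K\otimes(P\otimes K)^{\otimes n}\,,\qquad
\mathcal{E}^\natural=K/[K,K]\oplus\bigoplus_{n\geq1}\big((P\otimes K)^{\otimes n}\big)_{\mathbb{Z}_n}\,,
$$
which respect the number of occurrences of each letter. Over $\mathbb{R}$, cohomology commutes with tensor products and with coinvariants of finite groups. So the $n$th summands have cohomology $W^{\otimes n}$ and $(W^{\otimes n})_{\mathbb{Z}_n}$, respectively. The summand $K/[K,K]$ contains no letters. $\Box$

\head{5.} Fix a tensor type and number the upper indices and the arguments. A \textit{standard monomial} is a product of factors
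$$
Q\,,\qquad A_n\,,\qquad B_n(X_{i_1},\dots,X_{i_n})X_{i_{n+1}}\,,\qquad C_n(X_{i_1},\dots,X_{i_n})
$$
in which every argument is used once, no $A_n$ is repeated, and the argument with the largest number stands last in each factor $B$ or $C$. The upper indices may be distributed in any way among the factors $Q$ and $B$. The order of the factors affects only the sign and is disregarded.

These conventions give the precise meaning of free generation. They take account of the facts that $A_n$ is odd, that $C_n$ is cyclic, and that $\Omega$ is symmetric and obeys the Jacobi identity up to $\delta Q_3$.

\head{Theorem 1.} \textit{The classes of the standard monomials form a basis of $H(\mathcal{F})$. Consequently $H^{\mathrm{int}}_{\mathbb{N}}=H(\mathcal{F})$, and this algebra has $[Q]$, $[A_n]$, $[B_n]$, $[C_n]$ as free generators.}

\pf Use the basis of Lemma 1. Each vertex has one outgoing edge. So in a connected graph the arrows lead either to a unique outgoing leg or into a unique cycle. In a reduced graph, a vertex without incoming edges is a component by itself. The connected reduced graphs are therefore of four kinds, where $J\neq\varnothing$ denotes the set of incoming legs.
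\begin{enumerate}
\item The vertex $Q$ with its leg. It is closed.
\item Graphs without legs. These are the cycles $\Str\Lambda^k$, which vanish for even $k$. For odd $k$ they are the flat values of the $A_n$, and are closed.
\item Graphs with incoming legs $J$ and an outgoing leg. Reading along the path from the leg $j=\max J$ to the outgoing leg, we write such a graph uniquely as $wX_j$ with $w$ a word. They form the complex $\mathcal{E}_{J\setminus\{j\}}$.
\item Graphs with incoming legs $J$ and a cycle. Reading along the cycle, we write such a graph uniquely as $\Str\,w$ with $w$ a cyclic word. They form the complex $\mathcal{E}^\natural_J$.
\end{enumerate}
The differential acts on each component separately. Hence $\mathcal{F}$ is the exterior algebra on the $A_n$ tensored with a direct sum, over the partitions of the legs, of tensor products of complexes of kinds 1, 3 and 4. By the Corollary and the K\"unneth formula, the standard monomials form a basis of $H(\mathcal{F})$. By item 1 of this note, each of them is the flat value of an $\mathbb{N}$-cocycle. $\Box$

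\vspace{2mm}\noindent\textit{Remark}. Every element of $\mathcal{F}$ is the flat value of a natural tensor. So, whatever $I$ is, an $I$-cocycle is the sum of a unique combination of standard monomials, the coboundary of a natural tensor, and a tensor that vanishes for flat connections.

\head{6.} The proof of the classification is complete. We add two statements that cover stricter readings of \cite[Theorem 2]{LMS1}. The first excludes even those relations that might hold on each $M$ separately, without a natural primitive. The second shows that the $A$ series cannot be had without the condition on $\pi_n$. Thus the wording of \cite{LMS1} has to be amended if closedness is demanded for all symmetric connections, cf.\ \cite{LMS2}.

\head{Theorem 2.} (a) \textit{A nonzero combination $F$ of standard monomials has a nonzero class in $H_Q(M)$ for some flat $M$.}

(b) \textit{The standard monomials that contain no $A_n$ with $n\notin I$ form a basis of $H_I^{\mathrm{int}}$.}

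\pf (a) Suppose first that $F$ has no factors $Q$. Take $M=\Pi\mathfrak{g}$, where $\mathfrak{g}=\mathfrak{gl}_N\ltimes\mathbb{R}^N$ and $N$ is large. Then $\mathcal{T}(M)$ is the Chevalley--Eilenberg complex of $\mathfrak{g}$ with tensor coefficients. Up to sign, $\Omega=\mathrm{ad}$ and $\Lambda=\mathrm{ad}\,c$, where $c$ is the odd coordinate. Restrict the cochains to $\mathfrak{gl}_N$ and keep the tensor components along $\mathfrak{gl}_N$. The coefficient module is semisimple, so $H(\mathfrak{gl}_N)\otimes(\text{invariant tensors})$ embeds in the resulting cohomology.

On matrices $Y_i$, the factor $B_n$ becomes $\pm[Y_1,[\dots,[Y_n,Y_{n+1}]]]$. The only word in it that ends in $Y_{n+1}$ is $Y_1\cdots Y_{n+1}$. The factor $C_n$ becomes, up to sign,
$$
(N+1)\,\tr(Y_1\cdots Y_n)+(-1)^nN\,\tr(Y_n\cdots Y_1)+(\text{products of two traces})\,.
$$
Multilinear tensor products of words and traces are independent for large $N$, as one sees on matrix units. Reversal is an involution and $N+1\pm N\neq0$, so the terms with fewest traces show that the monomials in $B$ and $C$ are independent. Since $\tr c^{2k}=0$ for $k>0$, the same formula makes $A_n$ a nonzero multiple of $\tr c^{2n+1}$. It is classical that $H(\mathfrak{gl}_N)$ is the exterior algebra on these traces with $n<N$ \cite{Fu2}. Hence $[F]\neq0$.

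For the factors $Q$, take $Z=(\mathbb{R}/\mathbb{Z})^4\times\mathbb{R}^{0|3}$ with
$$
Q_Z=\xi_1\partial_1+\xi_2\partial_2+\xi_3\partial_3+\xi_1\xi_2\xi_3\partial_4\,.
$$
All $A_n$ vanish on $Z$. No translation invariant even field $E$ satisfies $[E,Q_Z]=Q_Z$, because $E\xi_i=\xi_i$ would force $E(\xi_1\xi_2\xi_3)=3\xi_1\xi_2\xi_3$. Write $F=\sum_SQ^{\otimes S}\otimes F_S$, where $S$ is the set of upper indices carried by factors $Q$. Choose $S$ maximal with $F_S\neq0$, and $M$ on which $[F_S]\neq0$. On $M\times Z^S$, take the component of $F$ with each index from $S$ along its own copy of $Z$ and all other indices along $M$. It equals $Q_Z^{\otimes S}\otimes F_S$. Taking this component and averaging over the tori both commute with $\delta$, so $[F]\neq0$ by the K\"unneth formula.

(b) The listed monomials are $I$-cocycles by (\ref{A}). Conversely, let $\mathcal{C}$ be an $I$-cocycle and $n\notin I$. After subtracting a coboundary, its flat value is a combination $F=F'+A_nF''$ of standard monomials, where $F'$ and $F''$ do not contain $A_n$. By (a), it suffices to show that $F''$ is exact on every flat $M$.

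Let $\gamma_1,\dots,\gamma_{2n+1}$ be the Hermitian Dirac matrices of size $2^n$. On $\mathbb{R}^{2n+2}\setminus0$ put $g=(x^0+i\sum x^j\gamma_j)/|x|$ and $\omega=g^{-1}dg$. Rotations change $g$ by constant left and right factors, so the forms $\tr\omega^{2k+1}$ are rotation invariant. At $(1,0,\dots,0)$ we have $\omega=i\sum\gamma_jdx^j$. Hence $\tr\omega^{2k+1}$ vanishes for $k\neq n$, while for $k=n$ it restricts to a nonzero multiple of the volume form of the unit sphere.

Take $Y=\Pi T\mathbb{R}^{2n+2}\times\mathbb{R}^{2^n}$ with coordinates $(x,dx,y)$ and $Q=d$. Let $\nabla^0$ and $\nabla^1$ be the flat connections with affine coordinates $(x,dx,y)$ and $(x,dx,gy)$. Put $\nabla=(1-\chi)\nabla^0+\chi\nabla^1$, where $\chi(|x|)$ is $0$ near the origin and $1$ near the unit sphere. This connection has complex coefficients. That is harmless, since the identities we use are polynomial in the jets of the Christoffel symbols or rational in the jets of $g$.

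The endomorphism $\Lambda$ of $TY$ is block triangular. It acts as $\chi\omega$ on the $y$-directions, and as a constant traceless matrix of square zero on the quotient. By (\ref{MC}), $\pi_k$ is a multiple of
$$
\tr\big(d\chi\,\omega+(\chi^2-\chi)\omega^2\big)^{k+1}=(k+1)(\chi^2-\chi)^k\,d\chi\,\tr\omega^{2k+1}\,,
$$
which is zero for $k\neq n$. So $\mathcal{C}$ is closed on $M\times Y$. Its components along $M$ at $y=0$ define a $\mathcal{T}(M)\otimes\mathbb{C}$-valued differential form $\Phi$ on $\mathbb{R}^{2n+2}$ with $(\delta+d)\Phi=0$. Near the unit sphere the connection is flat, and there $\Phi=F+\tr\omega^{2n+1}\cdot F''$. Stokes' formula for the unit ball now shows that a nonzero multiple of $F''$ equals $\delta\int_{|x|\leq1}\Phi$. $\Box$

\end{document}
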